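# Stability of quasi-linear hyperbolic dissipative systems by Cramer's rule

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The purpose of this note is to give a short proof of a theorem of Kreiss, Ortiz and Reula [1], which derives the nonlinear stability of a hyperbolic system from a condition on the eigenvalues of its symbol. The theorem concerns the problem

$$u_t=\sum_{\nu=1}^s\bigl(A_{0\nu}+\varepsilon A_{1\nu}(x,t,u,\varepsilon)\bigr)\partial_\nu u+\bigl(B_0+\varepsilon B_1(x,t,u,\varepsilon)\bigr)u=:L[u]u,\qquad u(x,0)=f(x).\tag{1.1}$$

The coefficients are real or complex $n\times n$ matrices, $A_{0\nu}$ and $B_0$ are constant, $\partial_\nu=\partial/\partial x_\nu$, and $\varepsilon\ge0$ is small. All functions are $2\pi$-periodic in $x_1,\dots,x_s$. We write $(u,v)$ and $\|u\|$ for the scalar product and norm of $L_2$. For a positive definite operator $H$ we set

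$$\|u\|_l^2=\sum_{|\alpha|\le l}\|\partial^\alpha u\|^2,\qquad \|u\|_{H,l}^2=\sum_{|\alpha|\le l}(\partial^\alpha u,H\partial^\alpha u).$$

We recall the setting of [1].

**Assumption 1.1.** *The functions $A_{1\nu},B_1,f$ are smooth. On each set $|u|\le c$, their derivatives of order $p$ are bounded by a constant $K_p$, $p=0,1,2,\dots$*

**Definition 1.1.** *The **stability eigenvalue condition** holds if, for some $\delta>0$,*

$$\operatorname{Re}\lambda\le-\delta\quad\text{for every eigenvalue $\lambda$ of }\ i\sum_\nu A_{0\nu}\omega_\nu+B_0,\qquad\omega\in\mathbb R^s.\tag{1.2}$$

**Definition 1.2.** *We call (1.1) **stable** if, given $f$, the solution tends to zero uniformly as $t\to\infty$ whenever $0\le\varepsilon\le\varepsilon_0$. The threshold $\varepsilon_0>0$ may depend on $A_{1\nu},B_1,f$ only through finitely many constants $K_0,\dots,K_{p_0}$.*

Two classes of systems are considered.

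**Assumption 1.2.** *Condition (1.2) holds. For $\omega\ne0$ the matrix $\sum_\nu(A_{0\nu}+\varepsilon A_{1\nu})\omega_\nu$ is diagonalizable, its eigenvalues are real, and their multiplicities are independent of $x,t,u,\omega,\varepsilon$.*

**Assumption 1.3.** *Condition (1.2) holds, and $B_0$ and all $A_{0\nu},A_{1\nu}$ are Hermitian.*

That the eigenvalues in Assumption 1.2 are real is the hyperbolicity of the system. It is tacit in [1] and is used there in the proof of Theorem 3.3. The Appendix shows that it is automatic for real coefficients and cannot be omitted for complex ones.

In Section 2 we freeze the coefficients and solve Lyapunov's matrix equation by Cramer's rule. This gives a single polynomial symmetrizer, valid for all frequencies. In Section 3 we turn it into an operator $H$, a finite sum of products of functions and Fourier multipliers. In Section 4 the usual energy argument gives the result.

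**Main theorem.** *Let Assumption 1.1 and one of Assumptions 1.2, 1.3 hold. Fix $0<\sigma<\delta$ and an integer $p>s/2+2$. There are constants $K=K(A_{0\nu},B_0,\sigma)$ and $\varepsilon_0=\varepsilon_0(A_{0\nu},B_0,\sigma,p,K_0,\dots,K_p)>0$ with the following property. For $0\le\varepsilon\le\varepsilon_0$, problem (1.1) has a unique smooth solution for all $t\ge0$, and it is a contraction in an $H$-norm: there are selfadjoint operators $H(t)$ with $K^{-1}I\le H(t)\le KI$ such that*

$$\frac d{dt}\|u\|_{H,l}^2\le-2\sigma\|u\|_{H,l}^2\qquad\text{for } l=0\text{ and }l=p.\tag{1.3}$$

*In particular $\|u(\cdot,t)\|_p\le Ke^{-\sigma t}\|f\|_p$, and (1.1) is stable with $p_0=[s/2]+3$.*

As in [1], the operator $H$ depends on the solution.

The proof in [1] builds the symbol of $H$ from three successive local diagonalizations, a partition of unity and a separate construction for bounded frequencies. It then uses the calculus of pseudo-differential operators. Sroczinski [3] treats balance laws whose damping degenerates at $\omega=0$, again by frequency splitting and partitions of unity, together with para-differential calculus. In one space dimension, Bärlin [4] obtains damping estimates without such a calculus, by a two-step diagonalization. The proof below needs no smooth eigenvalues or eigenprojections, no frequency splitting and no partition of unity. The calculus is replaced by one commutator bound, which we prove.

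Several ingredients come from earlier work. Colombini, Nishitani and Rauch [5] use the solution of Lyapunov's equation as a symmetrizer for weakly hyperbolic systems in Gevrey classes. Leray's symmetrizer for scalar equations is a cofactor matrix, and hence polynomial in the coefficients; see [6, Section 4]. In control theory, Zhang, Tsiotras and Iwasaki [7] use the adjugate of the Lyapunov map, with a degree bound in terms of a rank, for one-parameter families of matrices. No novelty is claimed for the trace identity (2.3) or the commutator bound (3.4), and Section 4 follows the energy method of [1, 2]. What appears to be new is the observation that constant multiplicity bounds the degree of the adjugate, while (1.2) makes it elliptic of exactly that degree.

## 2. Systems with frozen coefficients

For a tuple $A=(A_1,\dots,A_s)$ of constant matrices put

$$A(\omega)=\sum_\nu A_\nu\omega_\nu,\qquad \hat M(A,\omega)=iA(\omega)+B_0+\sigma I.$$

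Under Assumption 1.3, we call $A$ *admissible* if all $A_\nu$ are Hermitian. Under Assumption 1.2, we call $A$ admissible if, for every $\omega\neq0$, the matrix $A(\omega)$ is diagonalizable with real eigenvalues whose multiplicities $n_1,\dots,n_r$ are those of the assumption. In either case $A_0=(A_{01},\dots,A_{0s})$ is admissible, and so is every value of the tuple of leading coefficients of (1.1).

**Theorem 2.1.** *There are an integer $m\ge0$, a constant $c_0>0$, and Hermitian matrices $h(A,\omega)$, $g(A,\omega)$, polynomial in $\omega$ and in the real and imaginary parts of the entries of $A$, with the following properties.*

(1) $h\hat M+\hat M^*h=-g$.

(2) *If $A$ is admissible, then $h$ and $g$ have degree at most $2m$ in $\omega$.*

(3) *Both $h(A_0,\omega)$ and $g(A_0,\omega)$ are $\ge c_0(1+|\omega|^2)^mI$ for all $\omega\in\mathbb R^s$.*

*Proof.* Under Assumption 1.3, take $m=0$, $h=I$ and $g=-(\hat M+\hat M^*)$. For admissible $A$ we have $g=-2(B_0+\sigma I)\ge2(\delta-\sigma)I$, by (1.2) at $\omega=0$.

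Now let Assumption 1.2 hold. If a matrix $N$ has eigenvalues $\mu_1,\dots,\mu_n$, then the map $X\mapsto XN+N^*X$ on $n\times n$ matrices has the eigenvalues $\bar\mu_j+\mu_k$, and it is diagonalizable if $N$ is. Indeed, a basis of row vectors with $y_kN=\mu_ky_k$ gives the basis of eigenvectors $y_j^*y_k$. For general $N$ the eigenvalues follow by continuity.

Define

$$\mathcal LX=-(X\hat M+\hat M^*X),\qquad d=\det\mathcal L,\qquad h=(\operatorname{adj}\mathcal L)(I),\qquad g=dI,\tag{2.1}$$

where $\operatorname{adj}$ denotes the adjugate. In a basis of Hermitian matrices, $\mathcal L$ is a real $n^2\times n^2$ matrix with polynomial entries. Hence $d$ is a real polynomial and $h$ is a Hermitian one. Property (1) is Cramer's rule, $\mathcal Lh=dI$.

To prove (2), let $A$ be admissible, let $\omega\ne0$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A(\omega)$. For real $\rho$ write

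$$\mathcal L(A,\rho\omega)=\rho\mathcal P+\mathcal B .$$

The map $\mathcal P$ is diagonalizable with eigenvalues $i(\lambda_j-\lambda_k)$. Its rank is therefore the number of ordered pairs $(j,k)$ with $\lambda_j\ne\lambda_k$, which is the even number

$$2m:=n^2-(n_1^2+\dots+n_r^2).$$

Expand a minor of $\rho\mathcal P+\mathcal B$ by linearity in its columns. Every term containing more than $2m$ columns from $\mathcal P$ vanishes. So $d$ and $h$ have degree at most $2m$ on every line through $\omega=0$, and (2) follows.

To prove (3), take $A=A_0$. By (1.2) the eigenvalues $\mu_j$ of $\hat M$ satisfy $\operatorname{Re}\mu_j\le\sigma-\delta<0$. The eigenvalues $-(\bar\mu_j+\mu_k)$ of $\mathcal L$ are positive for $j=k$, and the others come in conjugate pairs. Thus

$$d(A_0,\omega)=\prod_{j,k}|\bar\mu_j+\mu_k|,\qquad |\bar\mu_j+\mu_k|\ge2(\delta-\sigma).\tag{2.2}$$

Fix a unit vector $\omega$ and let $\rho\to\infty$. Since $\hat M(A_0,\rho\omega)/\rho\to iA_0(\omega)$, we have $\mu_j(\rho\omega)/\rho\to i\lambda_j$ for a suitable numbering. So $2m$ of the factors in (2.2) grow linearly in $\rho$, while the rest are bounded below. Hence

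$$\lim_{\rho\to\infty}\rho^{-2m}d(A_0,\rho\omega)>0.$$

This limit is the homogeneous part of degree $2m$ of the polynomial $d(A_0,\cdot)$, so it has a positive minimum on the unit sphere. As $d(A_0,\cdot)$ is positive everywhere, we obtain $d(A_0,\omega)\ge c(1+|\omega|^2)^m$ with $c>0$. This is the bound for $g$.

Finally, the positive definite matrix $X=\int_0^\infty e^{t\hat M^*}e^{t\hat M}\,dt$ solves $\mathcal LX=I$, and so $h=dX$. Multiply $\mathcal LX=I$ by $X^{-1}$ and take the trace. Since $\operatorname{tr}A_0(\omega)$ is real,

$$\operatorname{tr}X^{-1}=-2\operatorname{Re}\operatorname{tr}\hat M=-2\operatorname{Re}\operatorname{tr}(B_0+\sigma I)=:\beta .\tag{2.3}$$

The number $\beta>0$ does not depend on $\omega$. Therefore $X\ge\beta^{-1}I$ and $h\ge\beta^{-1}dI$, which is the bound for $h$. ∎

## 3. Linear systems with nearly constant coefficients

Consider an operator

$$L=\sum_\nu A_\nu(x,t)\partial_\nu+B(x,t)$$

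with smooth coefficients. Suppose that $A(x,t)$ is admissible at every point and that, at every time,

$$\|A-A_0\|_p+|A_t|_\infty+|B-B_0|_\infty\le\eta\le1.\tag{3.1}$$

In this section $C$ depends only on $A_0,B_0,\sigma,p$, and $\mathcal O(\eta)$ denotes an operator whose norm on $L_2$ is at most $C\eta$.

For a multi-index $\alpha$, let $S_\alpha$ multiply the Fourier coefficient $\hat v(\omega)$ by

$$\hat S_\alpha(\omega)=\omega^\alpha(1+|\omega|^2)^{-m}.$$

For a polynomial $q(A,\omega)=\sum_\alpha q_\alpha(A)\omega^\alpha$ put

$$\operatorname{Op}(q)=\sum_\alpha q_\alpha(A(x,t))S_\alpha,\qquad \operatorname{Op}_0(q)=\sum_\alpha q_\alpha(A_0)S_\alpha .$$

With $h$ from Theorem 2.1 we define

$$G=\operatorname{Op}(h),\qquad H=\tfrac12(G+G^*).$$

**Theorem 3.1.** *There are constants $K=K(A_0,B_0,\sigma)\ge1$ and $\eta_0=\eta_0(A_0,B_0,\sigma,p)>0$ such that, for $\eta\le\eta_0$ and all smooth $v$,*

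(1) $K^{-1}\|v\|^2\le(v,Hv)\le K\|v\|^2$,

(2) $(v,H_tv)+2\operatorname{Re}(v,HLv)\le-2\sigma(v,Hv)-K^{-1}\|v\|^2$,

(3) $\operatorname{Re}\bigl(v,H(1-\Delta)v\bigr)\ge0$.

Properties (1) and (2) say that $v_t=Lv$ is a contraction in a norm equivalent to that of $L_2$. Property (3) serves only to construct solutions.

*Proof.* Since $p>s/2+1$, Schwarz's inequality bounds the Fourier coefficients of $a=A-A_0$:

$$\sum_\xi(1+|\xi|)\,|\hat a(\xi)|\le C\|a\|_p\le C\eta.\tag{3.2}$$

In particular, $a$ and its first derivatives are bounded by $C\eta$. By Theorem 2.1(2), only the bounded operators $S_\alpha$ with $|\alpha|\le2m$ occur for $q=h$ and $q=g$. Their coefficients are polynomials in $A$. Hence

$$G-\operatorname{Op}_0(h),\qquad \operatorname{Op}(g)-\operatorname{Op}_0(g),\qquad G_t,\qquad[\partial_\nu,G]\qquad\text{are all }\mathcal O(\eta).\tag{3.3}$$

Taking adjoints, we may replace $G$ by $H$ in (3.3). By Theorem 2.1(3) and Parseval's relation, $\operatorname{Op}_0(h)\ge c_0I$ and $\operatorname{Op}_0(g)\ge c_0I$. For small $\eta$ this gives (1), with $K=\max(2/c_0,\,2\|\operatorname{Op}_0(h)\|)$. It also gives (3), because

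$$\operatorname{Re}\bigl(v,H(1-\Delta)v\bigr)=\|v\|_{H,1}^2+\sum_\nu\operatorname{Re}\bigl([\partial_\nu,H]v,\partial_\nu v\bigr)\ge(K^{-1}-C\eta)\|v\|_1^2 .$$

For (2) we need the commutator bound

$$[S_\alpha,A_\nu]\,\partial_\nu=\mathcal O(\eta),\qquad|\alpha|\le2m.\tag{3.4}$$

The function $\hat S_\alpha$ is bounded, and $\tau(\omega)=\omega_\nu\hat S_\alpha(\omega)$ has a bounded gradient. Write $e_\xi=e^{i\langle\xi,x\rangle}$. The operator $[S_\alpha,e_\xi]\partial_\nu$ maps $e_\omega$ to $e_{\omega+\xi}$ times the factor

$$i\omega_\nu\bigl(\hat S_\alpha(\omega+\xi)-\hat S_\alpha(\omega)\bigr)=i\bigl(\tau(\omega+\xi)-\tau(\omega)-\xi_\nu\hat S_\alpha(\omega+\xi)\bigr).$$

So its norm is at most $C|\xi|$. Expanding $A_\nu$ in a Fourier series and using (3.2), we obtain (3.4).

Now let $M=L+\sigma I$. By (3.1) and (3.4),

$$GM=\sum_\alpha h_\alpha\Bigl(\sum_\nu A_\nu\partial_\nu+B_0+\sigma I\Bigr)S_\alpha+\mathcal O(\eta)=\operatorname{Op}(h\hat M)+\mathcal O(\eta).$$

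Since $M^*w=-\sum_\nu\partial_\nu(A_\nu^*w)+(B^*+\sigma I)w$, the product rule gives

$$M^*G=\sum_\alpha\Bigl(-\sum_\nu A_\nu^*h_\alpha\partial_\nu+(B_0^*+\sigma I)h_\alpha\Bigr)S_\alpha+\mathcal O(\eta)=\operatorname{Op}(\hat M^*h)+\mathcal O(\eta).$$

Adding these and using Theorem 2.1(1) and (3.3), we find

$$GM+M^*G=-\operatorname{Op}(g)+\mathcal O(\eta)=-\operatorname{Op}_0(g)+\mathcal O(\eta).$$

Consequently

$$(v,H_tv)+2\operatorname{Re}(v,HMv)=\operatorname{Re}\bigl(v,(G_t+GM+M^*G)v\bigr)\le-(c_0-C\eta)\|v\|^2 .$$

This implies (2) once $C\eta\le c_0/2$. ∎

## 4. Quasi-linear systems

To obtain existence together with decay, we consider

$$u_t=L[u]u-\kappa(1-\Delta)u,\qquad u(x,0)=f(x),\qquad0\le\kappa\le1.\tag{4.1}$$

Besides Sobolev's inequality we use two textbook facts, neither of which concerns hyperbolic equations.

(a) *Moser's inequalities* [8, Chapter 13, Section 3]. Let $l\ge1$, $|u|_\infty\le c$ and $a(x)=\Phi(x,u(x))$. Then $\|a\|_l\le C(1+\|u\|_l)$, where $C$ depends only on $l$, $c$ and bounds for the derivatives of $\Phi$ of order at most $l$ on $|u|\le c$. Moreover, for smooth $a,w$ and $|\alpha|\le l$,

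$$\|\partial^\alpha(aw)-a\,\partial^\alpha w\|\le C_l\bigl(|\nabla a|_\infty\|w\|_{l-1}+\|a\|_l\,|w|_\infty\bigr).$$

(b) *Semilinear heat equations* [8, Chapter 15, Section 1]. For $\kappa>0$, problem (4.1) has a smooth solution on a maximal interval $[0,T_\kappa)$. If $\|u\|_p$ is bounded on this interval, then $T_\kappa=\infty$.

**Theorem 4.1.** *For every $R>0$ there is an $\varepsilon_0>0$, depending only on $R,A_0,B_0,\sigma,p$ and $K_0,\dots,K_p$, with the following property. Let $0\le\varepsilon\le\varepsilon_0$ and $0\le\kappa\le1$, and let $u$ be a smooth solution of (4.1) with $\|u\|_p\le R$ for $0\le t\le T$. Then Theorem 3.1 applies to $L=L[u]$, and (1.3) holds on this interval. For $l>p$ there are constants $C_l$, independent of $\kappa$ and $T$, such that*

$$\frac d{dt}\|u\|_{H,l}^2\le C_l\|u\|_{H,l}^2.\tag{4.2}$$

*Proof.* Let $\varepsilon\le1$. Since $p>s/2+2$, the space derivatives of $u$ of order at most two are bounded by a multiple of $R$. This fixes the number $c$ in Assumption 1.1, and (4.1) then bounds $|u_t|_\infty$. By (a) and the chain rule, the coefficients of $L=L[u]$ satisfy (3.1) with $\eta=C\varepsilon$. So Theorem 3.1 applies for small $\varepsilon$.

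The function $v=\partial^\alpha u$ solves

$$v_t=Lv-\kappa(1-\Delta)v+F_\alpha,\qquad F_\alpha=\varepsilon\sum_\nu[\partial^\alpha,A_{1\nu}]\partial_\nu u+\varepsilon[\partial^\alpha,B_1]u .$$

Let $l\ge p$ and $|\alpha|\le l$. Apply (a) with $w=\partial_\nu u$ and $w=u$. In both cases $|w|_\infty\le C\min(R,\|u\|_l)$, and therefore

$$\|F_\alpha\|\le C_l\,\varepsilon\|u\|_l .$$

This bound also holds for $l=0$, because $F_0=0$. Apply Theorem 3.1 to each $\partial^\alpha u$ and sum over $|\alpha|\le l$. The terms containing $\kappa$ are nonpositive by property (3). With a new constant $C_l$ we get

$$\frac d{dt}\|u\|_{H,l}^2\le-2\sigma\|u\|_{H,l}^2-(K^{-1}-C_l\varepsilon)\|u\|_l^2,\qquad l=0\ \text{ or }\ l\ge p,$$

where $C_0=0$. This gives (4.2), and it gives (1.3) as soon as $C_p\varepsilon\le K^{-1}$. The two restrictions on $\varepsilon$ involve no derivatives of the coefficients of order greater than $p$. ∎

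*Proof of the Main theorem.* Take $\varepsilon_0$ from Theorem 4.1 with $R=K\|f\|_p+1$, and first let $\kappa>0$. As long as $\|u\|_p\le R$, inequality (1.3) and Theorem 3.1(1) yield

$$\|u(\cdot,t)\|_p\le Ke^{-\sigma t}\|f\|_p\le R-1.\tag{4.3}$$

By continuity, $\|u\|_p$ never reaches $R$. By (b), the solution exists for all $t\ge0$.

On bounded time intervals, (4.2) bounds all space derivatives of $u$ uniformly in $\kappa$. The equation then bounds all time and mixed derivatives. By the Arzelà–Ascoli theorem, along a sequence $\kappa\to0$ the solutions converge locally uniformly, with all derivatives, to a smooth solution $u$ of (1.1). The limit satisfies (4.3), so Theorem 4.1 with $\kappa=0$ gives (1.3). By (4.3) and Sobolev's inequality, $|u(\cdot,t)|_\infty\to0$.

If $\tilde u$ is another smooth solution on an interval $[0,T]$, then $v=u-\tilde u$ satisfies

$$v_t=L[u]v+(L[u]-L[\tilde u])\tilde u,\qquad v(x,0)=0.$$

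The last term of the equation has norm at most $C\|v\|$. With the operator $H$ belonging to $u$, Theorem 3.1 gives $\frac d{dt}(v,Hv)\le C(v,Hv)$. Hence $v=0$. ∎

## Appendix

We justify the remark following Assumption 1.3. Suppose that Assumption 1.2 holds, except that the eigenvalues are not required to be real.

Let the coefficients be real. By (1.2), the eigenvalues of $iA_0(\omega)+B_0/\rho$ lie in the left half-plane for all $\rho>0$. Letting $\rho\to\infty$, for both $\omega$ and $-\omega$, shows that $A_0(\omega)$ has real spectrum.

Now fix $x,t,u$ and $\omega\ne0$, and consider the set of $\varepsilon$ for which $\sum_\nu(A_{0\nu}+\varepsilon A_{1\nu})\omega_\nu$ has real spectrum. This set is closed and contains $0$. At one of its points, draw small disjoint discs centered at the distinct eigenvalues. The number of distinct eigenvalues is constant, so for nearby $\varepsilon$ each disc contains exactly one of them. Its complex conjugate is an eigenvalue in the same disc, so it is real. The set is therefore also open, and it is the whole parameter interval.

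For complex coefficients, the scalar equation $u_t=i\varepsilon u_x-u$ meets all the remaining requirements. Its solutions satisfy $\hat u(\omega,t)=e^{-(1+\varepsilon\omega)t}\hat f(\omega)$. If no Fourier coefficient of $f$ vanishes, then some mode grows for every $\varepsilon>0$. Thus hyperbolicity must be part of the hypothesis.
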